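# A Short Proof that Fairness and Efficiency are Compatible in Dynamic Fair Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items arrive one at a time, and each must be given at once to one of $n$ additive agents. The items are i.i.d., but the agents' values for an item may be correlated. Zeng and Psomas showed that an online algorithm can be Pareto efficient ex post while guaranteeing, for each pair of agents, either envy of at most one item or no envy with high probability. Most of their proof goes into a structural theorem: divisible items have a Pareto efficient, envy-free allocation in which an agent is indifferent to another bundle only if it is identical to her own. We prove this theorem in under a page. Subtract from the logarithm of the Nash welfare a small multiple of the sum of the Euclidean norms of the bundles, and maximize. The first-order conditions and the Cauchy–Schwarz inequality give fairness, and a small enough penalty leaves efficiency exact.

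## 1 Introduction

Suppose that $T$ indivisible goods are to be shared among $n$ agents with additive values. We would like the outcome to be *Pareto efficient*, and we would like it to be *envy-free*, meaning that nobody prefers someone else's bundle to her own. The second goal may be out of reach, and the usual substitute is envy-freeness up to one item (EF1).

When the goods arrive over time, as donations to a food bank do, each decision is made without seeing the later goods. Zeng and Psomas [14] determined how much fairness and efficiency survive under several models of arrival. Their main theorem concerns items drawn independently from a known distribution. It gives an algorithm that is always Pareto efficient and, for every pair of agents, is either EF1 or envy-free with high probability.

The algorithm rounds a fractional allocation that is Pareto efficient and *clique identical strongly envy-free* (CISEF). In such an allocation the agents form groups, called cliques, whose members hold the same bundle, and every preference across cliques is strict. The hard part is showing that this allocation exists. Maximizing Nash welfare gives efficiency and envy-freeness, but it can leave an agent indifferent between two different bundles, and random fluctuations turn indifference into envy. This leads to our question: *can the objective be changed so that the unwanted indifferences never arise?*

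### 1.1 Our Contributions

We give a self-contained proof of the main theorem of [14] (Theorem 1) and of the structural theorem behind it (Theorem 2). The new ingredient is the objective

$$\sum_i \Big(\log(\text{utility of agent } i)-\eta\,\lVert \text{bundle of agent } i\rVert_2\Big).$$

For every $\eta>0$, a maximizer is envy-free, and indifference forces equality in Cauchy–Schwarz and hence identical bundles. For suitably small $\eta$ the maximizer is also exactly Pareto efficient, because efficiency depends only on which agents hold which items, and there are finitely many such patterns.

The proof in [14] starts from a market equilibrium and repairs it. It develops a class of transfers that preserve equilibrium. It then alternates between removing cycles from an indifference graph, merging and rebalancing cliques, and shifting budgets along flows, with step sizes chosen so that no new indifference appears. Our proof needs none of these steps, nor the existence of an equilibrium.

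Sections 3 and 4 contain the whole proof, and the only non-elementary result they quote is the Azuma–Hoeffding inequality. Two short supplements recover further claims of [14]. Section 5 proves their impossibility theorem for adversarial items, and Appendix A gives a strongly polynomial construction.

### 1.2 Related Work and Roadmap

The theorems, the CISEF property, the rounding algorithm and the instances in Section 5 are due to Zeng and Psomas [14]. Their results also appear in the journal article of Benadè et al. [5]. Our comparisons refer to the arXiv version of [14], and we know of no earlier proof of the structural theorem by a different method. Bai and Gölz [2] obtain envy-freeness and efficiency with high probability by weighted welfare maximization, for independent agents with non-atomic value distributions.

Without the penalty, our program is that of Eisenberg and Gale [6], and our calculation reduces to the standard proof that its solutions are envy-free (see also Varian [13]). Strict envy-freeness is treated at length by Barbanel [3]. If efficiency is not required, envy-free allocations can be built from proper scoring rules, as in Freeman et al. [7]. Garg, Narayan and Shen [9] obtain strict margins from the logarithmic rule, and Gagushin, Mertzanidis and Psomas [8] obtain them from Euclidean-normalized valuations. Our use of Cauchy–Schwarz is the one that makes the spherical scoring rule strictly proper [10]. What we add is to place the norm of the bundles inside the Nash objective, where it can be combined with efficiency.

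Some related devices appear in other settings. Barman, Krishnamurthy and Vaish [4] use the fact that a small perturbation preserves efficiency. Kawase et al. [11] derive envy-freeness from the optimality conditions of a quadratic program, for $\ell_1$ preferences. Amanatidis et al. [1] use a penalized Nash welfare for relaxations of envy-freeness with indivisible goods.

**Roadmap.** Section 2 fixes the model. Section 3 derives the main theorem from the structural theorem, which is proved in Section 4. Section 5 treats adversarial items, and Section 6 concludes.

## 2 Preliminaries

**Online model.** There are $n$ agents and $m$ item types $\gamma_1,\dots,\gamma_m$. Agent $i$ has value $v_i(\gamma_k)\in[0,1]$ for an item of type $\gamma_k$, and values are additive. Each of $T$ items independently has type $\gamma_k$ with probability $f_k>0$. The values and probabilities are known and do not depend on $T$. This is the model of correlated agents and i.i.d. items in [14]. Each item is assigned irrevocably on arrival, and $A_i$ denotes the final bundle of agent $i$.

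**Fairness and efficiency.** Agent $i$ *envies* $j$ if $v_i(A_j)>v_i(A_i)$. She envies $j$ *by at most one item* if $A_j$ is empty or $v_i(A_j\setminus\{t\})\le v_i(A_i)$ for some $t\in A_j$. An allocation is *Pareto efficient* if no allocation dominates it, that is, makes some agent better off and no agent worse off.

**Divisible items.** An instance with $m$ divisible items consists of vectors $w_1,\dots,w_n\in\mathbb R^m_{\ge0}$. A *fractional allocation* is a nonnegative $n\times m$ matrix $X$ whose columns sum to $1$. Row $X_j$ is the bundle of agent $j$, and agent $i$ values it at $w_i\cdot X_j$. We write $\lVert\cdot\rVert$ for the Euclidean norm. The *Eisenberg–Gale program* with budgets $e_i>0$ maximizes $\sum_i e_i\log(w_i\cdot X_i)$ over fractional allocations.

**Definition (CISEF [14]).** A fractional allocation $X$ is *clique identical strongly envy-free* if there are a partition of the agents into *cliques* and numbers $r_1,\dots,r_n>0$ such that:

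- (a) $w_i\cdot X_i>w_i\cdot X_j$ whenever $i$ and $j$ are in different cliques;
- (b) $X_i=X_j$ whenever $i$ and $j$ are in the same clique;
- (c) $w_{ik}/r_i=w_{jk}/r_j$ whenever $i$ and $j$ are in the same clique and $X_{ik}>0$.

Conditions (a) and (b) imply that $X$ is envy-free and that its indifference graph is the disjoint union of the cliques.

We assume that every agent has positive value for something. This is implicit in [14], where logarithms of utilities are taken, and it costs nothing in the online problem. An agent who values nothing can be given nothing, which creates no envy and does not affect efficiency. If all agents value nothing, any allocation will do.

## 3 When Items are I.I.D.: Fairness with Efficiency

The algorithm is the clique rounding of [14], with the tie-breaking made explicit.

> **Algorithm 1 (Clique rounding).**
>
> 1. Set $w_{ik}=f_k\,v_i(\gamma_k)$, and fix a Pareto efficient CISEF allocation $X$ for $w$. One exists by Theorem 2 below.
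> 2. Before each item is seen, every clique designates the member whose current bundle is worth least, with ties going to the lowest index.
> 3. Send an item of type $\gamma_k$ to clique $C$ with probability $\sum_{j\in C}X_{jk}$, and give it to the designated member of $C$.

Step 2 is well defined. By (b) and (c), the members of a clique have proportional values on all the types it can receive, so they rank its bundles in the same way.

**Theorem 1 (Main theorem of [14]).** *The output of Algorithm 1 is always Pareto efficient, and an agent always envies each member of her own clique by at most one item. For every $\varepsilon>0$ there is a $T_0$ such that, for all $T\ge T_0$, with probability at least $1-\varepsilon$ no agent envies any agent outside her clique.*

In particular, for each pair $i,j$, either $i$ envies $j$ by at most one item with probability $1$, or $i$ does not envy $j$ with probability at least $1-\varepsilon$.

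*Proof.* **Efficiency.** By (b), agent $i$ receives an item of type $\gamma_k$ only if $X_{ik}>0$. Suppose that an allocation $B$ dominates the output $A$. Let $\Delta_{ik}$ be the number of items of type $\gamma_k$ in $B_i$ minus the number in $A_i$. The columns of $\Delta$ sum to zero, and $\Delta_{ik}<0$ only where $X_{ik}>0$. So $X'_{ik}=X_{ik}+\tau\Delta_{ik}/f_k$ is a fractional allocation for small $\tau>0$. Since $w_i\cdot(X'_i-X_i)=\tau\,(v_i(B_i)-v_i(A_i))$, it dominates $X$, a contradiction.

**Within a clique.** Let $i,j,\ell$ belong to a clique $C$. If $A_j$ is nonempty, let $t$ be its last item. Just before $t$ arrived, $j$ had the least valuable bundle in $C$, so $v_i(A_j\setminus\{t\})\le v_i(A_\ell)$. Taking $\ell=i$ gives the one-item guarantee. By symmetry in $j$ and $\ell$, we also get

$$|v_i(A_j)-v_i(A_\ell)|\le 1\qquad(i,j,\ell\in C).\tag{1}$$

**Across cliques.** Put $\mu_{ij}=w_i\cdot X_j$. Let $C_j$ be the clique of $j$, and let $N_j$ count the rounds in which $j$ is designated. Condition on the history before a round. If $j$ is designated, then $i$'s value for $j$'s bundle grows by $|C_j|\mu_{ij}$ in expectation, and otherwise it does not change. Thus $v_i(A_j)-|C_j|\mu_{ij}N_j$ is a sum of $T$ martingale differences in $[-1,1]$.

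By the Azuma–Hoeffding inequality, such a sum exceeds $\delta$ in absolute value with probability at most $2e^{-\delta^2/(2T)}$. Take $\delta=2\sqrt{T\log T}$. With probability at least $1-2n^2/T^2$,

$$\big|v_i(A_j)-|C_j|\mu_{ij}N_j\big|\le\delta\qquad\text{for all } i,j.\tag{2}$$

Assume (2). For $\ell\in C_j$ we have $\mu_{j\ell}=\mu_{jj}$, which is positive because $X$ is envy-free and $w_j\neq0$. Applying (1) and (2) to agent $j$'s valuation gives $N_j-N_\ell=O(\delta)$, with a constant independent of $T$. Since $\sum_{\ell\in C_j}N_\ell=T$, it follows that $|C_j|N_j=T+O(\delta)$. Now (2) gives

$$v_i(A_j)=T\mu_{ij}+O(\delta)\qquad\text{for all } i,j.$$

By (a), $\mu_{ii}>\mu_{ij}$ for $j\notin C_i$. Hence $v_i(A_i)>v_i(A_j)$ for all such pairs once $T$ is large. ∎

The last part differs from the argument in [14], which compares each bundle with the average bundle of its clique. Bound (1) controls that comparison only in the members' own valuations. The martingale also covers an outsider's valuation, and this is why ties are broken before the item is seen.

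## 4 Pareto Efficiency and CISEF from One Program

**Theorem 2 (Structural theorem of [14]).** *For any nonzero $w_1,\dots,w_n\in\mathbb R^m_{\ge0}$, some fractional allocation is both Pareto efficient and CISEF. It can be chosen to solve the Eisenberg–Gale program for some positive budgets.*

For $\eta>0$, consider the following function on fractional allocations:

$$\Phi_\eta(X)=\sum_{i=1}^n\Big(\log(w_i\cdot X_i)-\eta\lVert X_i\rVert\Big).$$

It has a maximizer, because $\exp\Phi_\eta=\prod_i (w_i\cdot X_i)\,e^{-\eta\lVert X_i\rVert}$ is continuous on a compact set. This product is positive at the equal split, so every maximizer gives every agent positive utility.

**Lemma 3.** *Let $X$ maximize $\Phi_\eta$, and put $u_i=w_i\cdot X_i$. For all agents $i,j$:*

- *(i) $w_i\cdot X_j\le u_i$, with equality only if $X_i=X_j$;*
- *(ii) if $X_{jk}>0$, then $w_{jk}/u_j\ge w_{ik}/u_i-\eta$.*

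*Proof.* Since $u_i>0$, we have $X_i\ne0$. So $\Phi_\eta$ is differentiable at $X$, and its gradient with respect to $X_i$ is

$$g_i=\frac{w_i}{u_i}-\eta\,\frac{X_i}{\lVert X_i\rVert}.$$

Moving a little of item $k$ from an agent $j$ who holds some of it to agent $i$ cannot increase $\Phi_\eta$. Therefore

$$X_{jk}>0\ \Longrightarrow\ g_{ik}\le g_{jk}.\tag{3}$$

This gives (ii), because the entries of $X_i/\lVert X_i\rVert$ and $X_j/\lVert X_j\rVert$ lie in $[0,1]$.

Multiplying (3) by $X_{jk}$ and summing over $k$ gives $g_i\cdot X_j\le g_j\cdot X_j=1-\eta\lVert X_j\rVert$. That is,

$$\frac{w_i\cdot X_j}{u_i}\ \le\ 1-\eta\left(\lVert X_j\rVert-\frac{X_i\cdot X_j}{\lVert X_i\rVert}\right)\ \le\ 1,$$

where the last step is Cauchy–Schwarz. If $w_i\cdot X_j=u_i$, then Cauchy–Schwarz is tight, so $X_j=\lambda X_i$ for some $\lambda$. Then $u_i=w_i\cdot X_j=\lambda u_i$, so $\lambda=1$. ∎

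*Proof of Theorem 2.* Choose a maximizer for each of $\eta=1,\frac12,\frac13,\dots$. By (i), each is envy-free, so its utilities satisfy $\frac1n\sum_k w_{ik}\le u_i\le\sum_k w_{ik}$. Pass to a subsequence along which the support $\{(j,k):X_{jk}>0\}$ is constant and each $u_i$ converges to some $r_i>0$.

Let $X$ be any one member of this subsequence (not its limit). All members have the same support as $X$, so letting $\eta\to0$ in (ii) gives

$$X_{jk}>0\ \Longrightarrow\ \frac{w_{jk}}{r_j}=\max_i\frac{w_{ik}}{r_i}.\tag{4}$$

Thus $X$ maximizes $\sum_i (w_i\cdot Y_i)/r_i$ over all fractional allocations $Y$, and so it is Pareto efficient.

Let the cliques be the classes of agents with identical bundles. Then (b) holds by definition, (a) follows from (i), and (c) follows from (4).

Finally, set $e_i=(w_i\cdot X_i)/r_i$. Since $\log z\le z-1$, every fractional allocation $Y$ satisfies

$$\sum_i e_i\log\frac{w_i\cdot Y_i}{w_i\cdot X_i}\ \le\ \sum_i\frac{w_i\cdot Y_i-w_i\cdot X_i}{r_i}\ \le\ 0 .$$

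So $X$ solves the Eisenberg–Gale program with budgets $e$. ∎

**Example.** Zeng and Psomas use the values $(1,1)$, $(\frac12,1)$, $(1,\frac12)$ to show that equal budgets do not suffice. The Nash optimum has bundles $(a,a)$, $(0,1-a)$, $(1-a,0)$ with $a=\frac13$, and the first agent is indifferent among all three. For small $\eta$, the function $\Phi_\eta$ is maximized by bundles of the same form, with

$$\frac1a-\frac{2}{1-a}+(2-\sqrt2)\,\eta=0 .$$

So $a$ is slightly larger than $\frac13$, and all preferences are strict. The penalty favors the more evenly spread bundle, and in this way it adjusts the budgets automatically.

## 5 When Items are Adversarial: Fairness against Efficiency

The negative theorem of [14] also has a short proof. We keep their instances and replace their error estimates by a limit.

Here a non-adaptive adversary fixes all values in $[0,1]$ in advance. An algorithm has *vanishing envy* if its expected maximum pairwise envy is $o(T)$, uniformly over instances. For $\alpha\in(0,1]$, it is *$\alpha$-Pareto efficient ex ante* if on no instance does some allocation give every agent more than $1/\alpha$ times her expected utility.

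**Theorem 4 ([14]).** *For $0<\varepsilon\le 1-\frac1n$, no algorithm with vanishing envy is $(\frac1n+\varepsilon)$-Pareto efficient ex ante.*

*Proof.* Let $T=nL$, and split the items into $n$ consecutive blocks of length $L$. Put $a_{ib}=1$ if $i=b$, and $a_{ib}=\varepsilon$ otherwise. In instance $I_s$, each item of a block $b\le s$ is worth $a_{ib}$ to agent $i$, and all later items are worthless.

Let $y_{ib}$ be the expected fraction of block $b$ that agent $i$ receives on $I_n$. The algorithm is online, so this fraction is the same on $I_s$ for every $s\ge b$. Let $L\to\infty$ along a subsequence on which $y\to\bar y$. Vanishing envy on $I_s$ gives

$$\sum_{b\le s}a_{ib}\,(\bar y_{jb}-\bar y_{ib})\le0\qquad\text{for all } i,j,s.$$

If $\bar y$ splits the blocks before $s$ equally, this says that $\bar y_{js}\le\bar y_{is}$ for all $i,j$, so it splits block $s$ equally too. By induction, every entry of $\bar y$ equals $1/n$.

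Each expected utility on $I_n$ is therefore $L\big(\frac{1+(n-1)\varepsilon}{n}+o(1)\big)$, which is eventually less than $(\frac1n+\varepsilon)L$. But giving block $i$ to agent $i$ gives everyone utility $L$. ∎

## 6 Conclusion and Future Directions

The allocation needed for fair and efficient online rounding is a maximizer of Nash welfare with a small norm penalty. Any positive penalty gives the required strict preferences, and a suitably small one keeps exact efficiency.

**Computation.** Section 4 selects $\eta$ by compactness and gives no running time, whereas [14] also remarks that its construction is strongly polynomial. Appendix A recovers this with two solutions of the Eisenberg–Gale program and no iteration. It is not needed for Theorems 1 and 2.

**Future directions.** Like [14], we assume finitely many item types. Our proof uses this when it passes to a subsequence with constant support, and it would be interesting to find a substitute for that step for general distributions.

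## A A Strongly Polynomial Construction

Like [14], we use Orlin's theorem [12]: for rational values and budgets, an exact solution of the Eisenberg–Gale program can be computed in strongly polynomial time.

**Proposition 5.** *A Pareto efficient CISEF allocation can be computed by solving two Eisenberg–Gale programs and performing polynomially many further arithmetic operations, on numbers of polynomial size.*

*Proof.* Items that nobody values can be split equally at the end, so assume there are none.

Suppose $Z$ solves the program with budgets $e$. Define *rates* $\rho_i=(w_i\cdot Z_i)/e_i$ and *prices* $q_k=\max_i w_{ik}/\rho_i>0$. The first-order argument used for (3) shows that $Z_{ik}>0$ implies $w_{ik}=\rho_iq_k$. Consequently $q\cdot Z_i=e_i$.

**Construction.**

1. Solve the program with unit budgets, obtaining $X^0$. Rescale each $w_i$ so that $w_i\cdot X^0_i=1$, which affects neither efficiency nor CISEF. The prices are then $p_k=\max_i w_{ik}$, with $p\cdot X_i^0=1$ and $\sum_kp_k=n$.
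2. Let $M_i=\{k:w_{ik}=p_k\}$. Let $\theta\in(0,1)$ be the midpoint between $1$ and the largest ratio $w_{ik}/p_k$ below $1$, or $\theta=\frac12$ if there is no such ratio. Thus $w_{ik}<\theta p_k$ for $k\notin M_i$. Let $Y$ split each item $k$ equally among the agents $i$ with $k\in M_i$.
3. Put $\sigma=(1-\theta)/n$ and $e_i=1-\sigma\theta\,(p\cdot Y_i)$, so that $\theta<e_i\le1$. Solve the program with budgets $e$, obtaining $Z$ with rates $\rho$ and prices $q$. Put $X=(Z+\sigma Y)/(1+\sigma)$.
4. Let the cliques be the classes of agents with the same set $M_i$. Replace each bundle of $X$ by the average bundle of its clique.

**The rates satisfy $1\le\rho_i<1/\theta$.** Let $S$ be the set of agents with the smallest rate $\rho_{\min}$. An item $k$ that a member of $S$ holds in $X^0$ has $q_k=p_k/\rho_{\min}$, and no agent $j\notin S$ has $w_{jk}/\rho_j=q_k$. So $Z$ gives it entirely to $S$. These items have total $p$-price at least $|S|$ and total $q$-price at most $\sum_{i\in S}e_i\le|S|$. Hence $\rho_{\min}\ge1$.

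Now let $S$ be the set of agents with the largest rate $\rho_{\max}$. An item $k$ that a member of $S$ holds in $Z$ has $p_k=\rho_{\max}q_k$, and no agent $j\notin S$ has $w_{jk}=p_k$. So $X^0$ gives it entirely to $S$. These items have total $q$-price at least $\sum_{i\in S}e_i>\theta|S|$ and total $p$-price at most $|S|$. Hence $\rho_{\max}<1/\theta$.

**Efficiency.** If $Z_{ik}>0$, then $w_{ik}=\rho_iq_k\ge p_k/\rho_{\max}>\theta p_k$, so $k\in M_i$. Thus agent $i$ holds only items of $M_i$, both before and after Step 4. The output therefore satisfies (4) with all $r_i=1$, which gives Pareto efficiency and (c).

**Strict preferences.** We have $w_i\cdot Z_i=\rho_ie_i$ and $w_i\cdot Z_j\le\rho_i\,(q\cdot Z_j)=\rho_ie_j$. So, before Step 4,

$$(1+\sigma)\,w_i\cdot(X_i-X_j)\ \ge\ \rho_i(e_i-e_j)+\sigma\,w_i\cdot(Y_i-Y_j)\ =\ \sigma\sum_k\big(w_{ik}-\theta\rho_ip_k\big)\big(Y_{ik}-Y_{jk}\big).$$

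Since $\theta\le\theta\rho_i<1$, the first factor in the sum is positive on $M_i$ and negative elsewhere. The second factor is positive on $M_i\setminus M_j$, negative on $M_j\setminus M_i$, and zero elsewhere. Hence $X$ is envy-free, with strict preference whenever $M_i\ne M_j$.

If $M_i=M_j$, both agents value both bundles at their $p$-prices, so envy-freeness gives $p\cdot X_i=p\cdot X_j$. Step 4 therefore leaves every agent's own utility unchanged. It preserves the strict preferences across cliques and makes the bundles within each clique identical, which gives (a) and (b). ∎
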